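\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{corint}[thmint]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{observation}[thm]{Observation}
\newtheorem{example}[thm]{Example}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tB}{\mathbb{B}}
\newcommand{\tC}{\mathbb{C}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\tK}{\mathbb{K}}
\newcommand{\tX}{\mathbb{X}}
\newcommand{\tY}{\mathbb{Y}}
\newcommand{\tZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Cat}{\mathbf{Cat}_{\infty}}
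\newcommand{\CatT}{\mathbf{Cat}_{(\infty,2)}}
\newcommand{\Fib}{\mathbf{Fib}^{(0,1)}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\coop}{\mathrm{coop}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\dlax}{\text{-}\mathrm{lax}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\bJ}{\overline{J}}
\newcommand{\itcat}{$(\infty,2)$-category}
\newcommand{\itcats}{$(\infty,2)$-categories}

\title[Lax Kan extensions along marked functors]{Partially lax Kan extensions along arbitrary functors of marked $(\infty,2)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the functors $(\tA,I)\to(\tB,J)$ of marked \itcats{} for which restriction from $J$-lax to $I$-lax transformations has an adjoint. Abell\'an, Haugseng and Martini constructed these partially lax Kan extensions when $J$ contains every morphism. For arbitrary markings, we prove that right extensions exist in all complete targets if and only if they exist in $\Cat$, if and only if one explicit map of weights has a right adjoint. They are then always computed by weighted limits. The same criterion decides when fibrations can be pushed forward, and its duals settle the left and oplax cases. For $\infty$-categories it singles out the cartesian fibrations and the factorization systems.
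\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Maps between diagrams in an \itcat{} $\tC$ are often only laxly natural, with naturality squares that commute over a specified collection $J$ of morphisms. For diagrams indexed by $\tB$, these \emph{$J$-lax transformations} are the morphisms of an \itcat{} $\Fun(\tB,\tC)^{J\dlax}$. A functor $f\colon(\tA,I)\to(\tB,J)$ of marked \itcats{} induces a restriction functor
\[ f^*\colon \Fun(\tB,\tC)^{J\dlax}\to\Fun(\tA,\tC)^{I\dlax}, \]
whose adjoints are the \emph{partially lax Kan extensions} along $f$.

Building on \cite{Ab}, Abell\'an, Haugseng and Martini \cite[\S5.6]{AHM} showed that these adjoints exist for (co)complete $\tC$ when $J$ consists of \emph{all} morphisms. They deduce this from a pushforward theorem for fibrations with the same hypothesis \cite[\S4.6]{AHM}. For smaller $J$ the adjoints can fail to exist: with minimal markings there is no right adjoint for $\{1\}\hookrightarrow[1]$. For 2-categories, \v{S}t\v{e}p\'an \cite{Stepan} constructs (co)lax adjunctions as a substitute in situations of this kind. The purpose of this paper is to remove the hypothesis on $J$, by finding the exact condition on $f$ under which genuine adjoints exist.

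\subsubsection*{The existence criterion}
Let $Q_I$ be the left adjoint of the inclusion $\Fun(\tA,\Cat)\to\Fun(\tA,\Cat)^{I\dlax}$, and define $Q_J$ similarly. Writing $h_b=\tB(b,-)$, the unit of $Q_J$ induces a map
\[ \Delta\colon V\to V',\qquad V(b,-)=Q_If^*h_b,\qquad V'(b,-)=Q_If^*Q_Jh_b, \]
of functors $\tB^{\op}\times\tA\to\Cat$. Concretely, $V(b,a)$ is a localization of the \itcat{} of pairs $[u,\alpha]$ with $u\colon b\to fa'$ and $\alpha\colon a'\to a$. In $V'(b,a)$ we also choose a factorization $b\to b'\to fa'$, and $\Delta$ chooses $b'=fa'$.

We call $[u,\alpha]$ \emph{tight} if the canonical morphism from the choice $b'=b$ to the choice $b'=fa'$ is invertible in $V'(b,a)$. This holds, for instance, if $u\in J$. Let $W(b,a)\subseteq V(b,a)$ be the full subcategory of tight objects. A \emph{cartesian lift} of $u\colon b\to fa$ is a morphism from a tight object to $[u,\id_a]$ whose images under all the structure maps of $V$ induce equivalences on mapping spaces out of tight objects.

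\begin{thmint}\label{thm:A}
For any functor $f\colon(\tA,I)\to(\tB,J)$ of small marked \itcats{}, the following are equivalent:
\begin{enumerate}
\item $f^*$ has a right adjoint for every complete \itcat{} $\tC$.
\item $f^*$ has a right adjoint for $\tC=\Cat$.
\item The pullback functor $\Fib_{/(\tB,J)}\to\Fib_{/(\tA,I)}$ has a right adjoint.
\item $\Delta\colon V\to V'$ has a right adjoint in $\Fun(\tB^{\op}\times\tA,\Cat)$.
\item Every morphism $u\colon b\to fa$ has a cartesian lift.
\end{enumerate}
If these hold, the right Kan extension of a functor $G\colon\tA\to\tC$, with $\tC$ arbitrary, exists and is given by
\[ (f_*G)(b)\simeq {\lim}^{W(b,-)}_{\tA}\,G, \]
provided these weighted limits exist for all $b$.
\end{thmint}

Here $\Fib_{/(\tB,J)}$ is the \itcat{} of $(0,1)$-fibrations over $\tB$, with the functors that preserve cartesian 2-morphisms and cocartesian morphisms over $J$. If $J$ is maximal, then $\Delta$ is invertible and $W=V$, and we recover the theorems of \cite{AHM}, which are an input to our proof. Condition (4) is a localized form of the characterization of fibrations by adjoints \cite{Street}. We do not treat the partial fibrations over decorated bases that also appear in \cite{AHM}.

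Condition (2) assumes nothing about the adjoint; in particular, it is not assumed to be pointwise. The key step, taken in \S\ref{sec:rigid}, is that \emph{every} left or right adjoint between \itcats{} of the form $\Fun(-,\Cat)^{J\dlax}$ preserves strong transformations. This also settles the other variances in \S\ref{sec:targets}:

\begin{thmint}\label{thm:B}
The following are equivalent: $f^*$ has a left adjoint for every cocomplete $\tC$; it has one for $\tC=\Cat$; pullback of $(0,1)$-fibrations has a left adjoint; $f^{\coop}$ satisfies the conditions of Theorem~\ref{thm:A}. For oplax transformations, Theorem~\ref{thm:A}(1),(2) and their analogues for left adjoints are governed in the same way by $f^{\co}$ and $f^{\op}$, respectively.
\end{thmint}

When $f$ fails the criterion, some functors may still have Kan extensions. We characterize these in Theorem~\ref{thm:local}, for every $f$ and every complete $\tC$. This is analogous to recognizing free algebras for a lax-idempotent monad \cite{Kock} by a further adjoint to the structure map.

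\subsubsection*{Fibrations and factorization systems}
In \S\ref{sec:explicit} we evaluate the criterion. The \emph{saturation} $\bJ$ consists of the morphisms over which every $J$-lax transformation of functors to $\Cat$ commutes; for $\infty$-categories it has a description by zigzags.

\begin{corint}\label{cor:C}
Let $f\colon\tA\to\tB$ be a functor of $\infty$-categories and $J$ a marking of $\tB$.
\begin{enumerate}
\item $f^*\colon\Fun(\tB,\Cat)^{\lax}\to\Fun(\tA,\Cat)^{\lax}$ has a right (left) adjoint if and only if $f$ is a cartesian (cocartesian) fibration.
\item The inclusion $\Fun(\tB,\Cat)^{J\dlax}\to\Fun(\tB,\Cat)^{\lax}$ has a right (left) adjoint if and only if $\bJ$ is the left (right) class of a factorization system.
\item Every marked functor into $(\tB,J)$ satisfies the conditions of Theorem~\ref{thm:A} if and only if all $J$-lax transformations are strong.
\end{enumerate}
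\end{corint}

The ``if'' directions are variants of known constructions; see \cite[\S3.2.2]{HTT} and \cite[\S4.5]{AHM} for (1), and \cite[Appendix B]{AFMR} and \cite[\S2]{BHS} for (2). Fully lax Kan extensions are also reviewed in \cite{KP}. To our knowledge the converses are new. Part (3) shows that, over an $\infty$-category, the case treated in \cite{AHM} is the only one requiring no condition on $f$. Finally, Example~\ref{ex:tight} shows that for \itcats{} the tight objects cannot be replaced by the pairs with $u\in\bJ$.

\section{Preliminaries}

This section collects the results we quote. We discuss partially lax transformations in \S\ref{sec:lax}, and the Kan extensions and weights of \cite{AHM} in \S\ref{sec:weights}.

\subsection{Partially lax transformations}\label{sec:lax}

We follow the terminology of \cite{AHM}. Markings contain the equivalences and are closed under composition. Indexing \itcats{} are small and targets are locally small; results about presheaves on a large target are applied in a larger universe. Adjunctions and (co)limits are meant in the $(\infty,2)$-categorical sense. We fix $f\colon(\tA,I)\to(\tB,J)$.

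\begin{notation}
A lax transformation $\chi\colon F\lto H$ has components $\chi_b$ and 2-morphisms $\chi_u\colon H(u)\chi_b\Rightarrow\chi_{b'}F(u)$ for $u\colon b\to b'$. It is \emph{$J$-lax} if $\chi_u$ is invertible for $u\in J$, and \emph{strong} if all $\chi_u$ are invertible. These form full subcategories $\Nat(F,H)\subseteq\Nat^J(F,H)$ of strong and $J$-lax transformations. We put
\[ \PP(\tB)=\Fun(\tB,\Cat),\qquad \PP_J(\tB)=\Fun(\tB,\Cat)^{J\dlax}. \]
For $F\in\PP(\tB)$ we write $u_!=F(u)$, and $\hat x\colon h_b\to F$ is the strong transformation corresponding to $x\in F(b)$.
\end{notation}

We need the following facts from \cite{AGH}; see also \cite[\S\S2.1, 2.4, 4.1, 5.6]{AHM}.
\begin{itemize}
\item[(F1)] A 2-morphism of $\Fun(\tB,\tC)^{J\dlax}$ is invertible if its components are. The functor $\Fun(\tB,-)^{J\dlax}$ acts on natural transformations and preserves adjunctions. It takes a full inclusion $\tC\subseteq\tC'$ to the full inclusion of the functors with values in $\tC$.
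\item[(F2)] For any $\tK$ we have $\Fun(\tB,\PP(\tK))^{J\dlax}\simeq\PP_{J'}(\tB\times\tK)$, where $J'$ is the preimage of $J$. Naturally in $(\tB,J)$, this is also the full sub-\itcat{} of $\Fun(\tK,\PP_J(\tB))$ on the functors that take all morphisms to strong transformations.
\item[(F3)] Straightening gives $\Fib_{/(\tB,J)}\simeq\Fun(\tB,\CatT)^{J\dlax}$, naturally in $(\tB,J)$ \cite[Proposition 3.5.7]{AGH}. The objects of $\PP_J(\tB)$ correspond to the functors $\tX\to\tB$ that have cocartesian lifts of 1-morphisms and are right fibrations on mapping $\infty$-categories.
\item[(F4)] A morphism of $\Fun(\tB,\tC)^{\lax}$ has a right adjoint if and only if it is strong and its components have right adjoints \cite[\S4.2]{AGH}. The naturality 2-morphisms of the right adjoint are the mates of its naturality squares, so the adjunction lies in $\Fun(\tB,\tC)^{J\dlax}$ exactly when the mates over $J$ are invertible.
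\end{itemize}

\begin{observation}\label{obs:sub}
Let $H\in\PP(\tB)$, and let $H_0(b)\subseteq H(b)$ be full subcategories that are closed under equivalences and the functors $u_!$. By (F3) they form a \emph{subfunctor} $H_0$ with strong inclusion, and $\Nat^J(F,H_0)\subseteq\Nat^J(F,H)$ is the full subcategory of transformations whose components land in $H_0$.
\end{observation}

\subsection{Classifiers and weights}\label{sec:weights}

\begin{thm}[{\cite[\S5.6]{AHM}}]\label{thm:AHM}
The functor $f^*\colon\Fun(\tB,\tC)\to\Fun(\tA,\tC)^{I\dlax}$ has a right adjoint if $\tC$ is complete, and a left adjoint if $\tC$ is cocomplete.
\end{thm}

\begin{notation}
We write $N$ for this right adjoint and $e\colon f^*NG\lto G$ for the counit. In the case of the inclusion $\Fun(\tB,\tC)\to\Fun(\tB,\tC)^{J\dlax}$, we write $T$ for the right adjoint, with unit $n\colon H\to TH$ and counit $t\colon TH\lto H$. For $\tC=\Cat$ the left adjoint of the inclusion is $Q_J$, with unit $\eta\colon F\lto Q_JF$. Since it has both adjoints, the inclusion $\PP(\tB)\to\PP_J(\tB)$ preserves weighted limits and colimits.
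\end{notation}

Let $\tA_{/\!/a}\to\tA$ be the $(1,0)$-fibration for $\tA(-,a)$. Given $\pi\colon\tD\to\tA$ and a marking $E$ of $\tD$, let $\FF(\tD,E)(a)$ be obtained from $\tD\times_{\tA}\tA_{/\!/a}$ by inverting all 2-morphisms, and the 1-morphisms that lie over $E$ and are cartesian in $\tA_{/\!/a}$. This is functorial in $a$ by composition, and \cite[\S\S4.4, 5.2]{AHM} give:
\begin{itemize}
\item[(F5)] The $\FF(\tD,E)$-weighted limit of $G$ is the $E$-lax limit of $G\pi$. If $\tD$ is the fibration for $F\in\PP(\tA)$ and $E$ consists of the cocartesian morphisms over $I$, then $Q_IF\simeq\FF(\tD,E)$, with $\eta_a(x)=(x,\id_a)$.
\end{itemize}

\begin{construction}\label{con:V}
Put $V_b=Q_If^*h_b$, $V'_b=Q_If^*Q_Jh_b$ and $\Delta_b=Q_If^*(\eta)$. These define a morphism $\Delta\colon V\to V'$ of $\Fun(\tB^{\op},\PP(\tA))$. By (F5), every object of $V(b,a)=V_b(a)$ has the form $[u,\alpha]=\alpha_!\eta_{a'}(u)$ for some $u\colon b\to fa'$ and $\alpha\colon a'\to a$. Morphisms $v\colon b'\to b$ and $\beta\colon a\to a''$ act by $v^*[u,\alpha]=[uv,\alpha]$ and $\beta_![u,\alpha]=[u,\beta\alpha]$.

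For $G\in\PP(\tA)$ we have
\[ NG(b)\simeq\Nat^I(f^*h_b,G)\simeq\Nat(V_b,G). \]
Here $\psi\colon f^*h_b\lto G$ corresponds to the map $[u,\alpha]\mapsto\alpha_!\psi_{a'}(u)$. Hence $z\in NG(b)$ corresponds to $[u,\alpha]\mapsto\alpha_!e_{a'}(u_!z)$, and similarly for morphisms.
\end{construction}

\section{Strong transformations among the lax ones}

Here we study how strong transformations sit inside the partially lax ones. In \S\ref{sec:factor} we factor a lax transformation through a comma object. We use this in \S\ref{sec:local} to decide when a single functor has a Kan extension, and in \S\ref{sec:rigid} to show that adjoints preserve strong transformations.

\subsection{Factoring lax transformations}\label{sec:factor}

Let $\tC$ be complete. The results of this subsection are $(\infty,2)$-categorical versions of facts from two-dimensional monad theory \cite{BKP,LS,Bourke}.

\begin{lemma}\label{lem:span}
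Every $\chi\colon F\lto H$ in $\Fun(\tB,\tC)^{J\dlax}$ factors as $qs$, where $q\colon E\to H$ is strong and $s\colon F\lto E$ is right adjoint in $\Fun(\tB,\tC)^{J\dlax}$ to a strong transformation $p\colon E\to F$.
\end{lemma}
\begin{proof}
First let $\tC=\Cat$, and view $\chi$ as a functor $\tX\to\tY$ of fibrations over $\tB$. Let $\tY'\subseteq\Fun([1],\tY)$ be the full sub-\itcat{} of arrows that lie over equivalences, and let $\tZ=\tY'\times_{\tY}\tX$ be the pullback of $\mathrm{ev}_1$ along $\chi$. For objects $(y\to\chi x)$ and $(y'\to\chi x')$ over $b$ and $b'$, the mapping $\infty$-category in $\tZ$ is
\[ \tY(y,y')\times_{\tY(y,\chi x')}\tX(x,x'). \]
This is a pullback of right fibrations over $\tB(b,b')$, so it is a right fibration. The formula also shows that a morphism of $\tZ$ is cocartesian if its images under the projections $p\colon\tZ\to\tX$ and $q=\mathrm{ev}_0\colon\tZ\to\tY$ are cocartesian. Such lifts exist for every $u$: take $x\to u_!x$, $y\to u_!y$ and the induced map $u_!y\to\chi(u_!x)$.

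Thus $\tZ$ is the fibration for a functor $E$ whose values are the comma $\infty$-categories $H(b)\downarrow\chi_b$, and $p,q$ are strong. The functor $\mathrm{ev}_1\colon\tY'\to\tY$ has a right adjoint over $\tY$, given by identity arrows. This pulls back to an adjunction $p\dashv s$ over $\tB$ with $ps\simeq\id$ and $qs\simeq\chi$. These equivalences show that $s$ preserves cocartesian morphisms over $J$.

For general $\tC$, compose with the Yoneda embedding and apply this case to $\tB\times\tC^{\op}$, using (F2). Each $E(b)$ is representable since $\tC$ has comma objects, so (F1) gives the result.
\end{proof}

\begin{notation}
For $G\colon\tA\to\tC$, let
\[ S=S_F\colon\Nat^J(F,NG)\to\Nat^I(f^*F,G),\qquad \chi\mapsto e\circ f^*\chi. \]
This is natural in $F\in\Fun(\tB,\tC)^{J\dlax}$, and it restricts to an equivalence on $\Nat(F,NG)$. We call $\chi$ \emph{colocal} if $\Map(\chi,\chi')\to\Map(S\chi,S\chi')$ is an equivalence for all $\chi'$.
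\end{notation}

\begin{propn}\label{prop:reflect}
If $z\colon F\to NG$ is strong, then $\Map(\chi,z)\to\Map(S\chi,Sz)$ is an equivalence for every $\chi\in\Nat^J(F,NG)$. Hence $S_F$ has a fully faithful right adjoint, and every $\chi$ admits a 2-morphism $\theta\colon\chi\to\chi^{\st}$ with $\chi^{\st}$ strong and $S\theta$ invertible.
\end{propn}
\begin{proof}
Write $\chi\simeq qs$ as in Lemma~\ref{lem:span}. Precomposition with $s$ is left adjoint to precomposition with $p$, compatibly with $S$. Our map is therefore identified with $\Map(q,zp)\to\Map(Sq,S(zp))$. This is an equivalence because $q$ and $zp$ are strong.
\end{proof}

\begin{cor}\label{cor:nt}
In $\Fun(\tB,\tC)^{J\dlax}$ there is an adjunction $n\dashv t$ whose unit is the equivalence $\omega\colon\id\simeq tn$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:reflect} with $f=\id$, so that $S$ is composition with $t$. We get $\theta\colon nt\to\id$ with $t\theta\simeq(\omega t)^{-1}$, which is one triangle identity. The other concerns the endomorphism $\theta n\circ n\omega$ of the strong transformation $n$, so it can be checked after composing with $t$. There it follows from $tn\omega\simeq\omega tn$.
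\end{proof}

\begin{observation}\label{obs:yoneda}
For $H\in\PP(\tB)$ we have $TH(b)\simeq\Nat^J(h_b,H)$. Corollary~\ref{cor:nt} then says that $x\mapsto\hat x$ is a fully faithful left adjoint of evaluation at $\id_b$. We write $\delta_\chi\colon\widehat{\chi_b(\id_b)}\to\chi$ for the counit. By naturality, its component at $u\colon b\to b'$ is $\chi_u(\id_b)$.
\end{observation}

\subsection{Extending a single functor}\label{sec:local}

A \emph{right Kan extension} of $G$ along $f$ is a functor $H$ with an $I$-lax transformation $\epsilon\colon f^*H\lto G$ that induces equivalences $\Nat^J(F,H)\simeq\Nat^I(f^*F,G)$ for all $F$. Let $\mu\colon TNG\to NG$ be the strong transformation with $S\mu\simeq St$. Naturally for strong transformations in $F$, the functor $S_F$ is identified with
\[ \mu\circ(-)\colon\Nat(F,TNG)\to\Nat(F,NG). \]

\begin{thm}\label{thm:local}
Let $\tC$ be complete. A functor $G\colon\tA\to\tC$ has a right Kan extension $H$ along $f$ if and only if $\mu$ has a left adjoint in $\Fun(\tB,\tC)$. In this case $NG\simeq TH$, and the colocal transformations are those that factor through $n\colon H\to TH$.
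\end{thm}
\begin{proof}
Given $(H,\epsilon)$, universal properties let us take $NG=TH$ and $e=\epsilon\circ f^*t$. Then $S_F$ is composition with $t$ followed by an equivalence, and $\mu\simeq T(t)$. By Corollary~\ref{cor:nt}, $T(n)$ is left adjoint to $\mu$, and the colocal transformations are as claimed.

Conversely, a left adjoint of $\mu$ gives a left adjoint of each $S_F$, compatible with precomposition by strong transformations. It is fully faithful, since $S_F$ has a fully faithful right adjoint. Its image therefore consists of the colocal transformations, $S_F$ restricts to an equivalence on these, and they are stable under precomposition with strong transformations.

They are also stable under precomposition with the right adjoint $s$ in any adjunction $p\dashv s$. Indeed, for colocal $\phi$ we have
\[ \Map(\phi s,\chi)\simeq\Map(\phi,\chi p)\simeq\Map(S\phi,S(\chi p))\simeq\Map(S(\phi s),S\chi). \]
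By Lemma~\ref{lem:span}, they are thus stable under precomposition with all $J$-lax transformations.

Choose $\kappa\colon k\to\id_{NG}$ with $k$ colocal and $S\kappa$ invertible. For every $\chi$, the 2-morphism $\kappa\chi\colon k\chi\to\chi$ has colocal source and is inverted by $S$. Hence $\chi$ is colocal if and only if $\kappa\chi$ is invertible. In particular, $\kappa k$ is invertible.

For $x\in\tC$, let $H(b,x)\subseteq\tC(x,NG(b))$ consist of the $z$ for which $\kappa_bz$ is invertible. This subcategory is closed under retracts and contains every $k_bz$. For $u\colon b\to b'$, the morphism $u_!\kappa_bz$ factors as
\[ u_!k_bz\to k_{b'}u_!z\to u_!z. \]
If $z\in H(b,x)$, it follows that $u_!z$ is a retract of $k_{b'}u_!z$, and so lies in $H(b',x)$. We therefore have a subfunctor on $\tB\times\tC^{\op}$. Each $H(b,-)$ is represented by the inverter of $\kappa_b$, so we obtain $H\colon\tB\to\tC$ with a strong transformation to $NG$. By (F1), (F2) and Observation~\ref{obs:sub}, this identifies $\Nat^J(F,H)$ with the colocal transformations. Thus $H$ is a right Kan extension.
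\end{proof}

\subsection{Adjoints preserve strong transformations}\label{sec:rigid}

\begin{thm}\label{thm:rigid}
Every functor $\PP_I(\tA)\to\PP_J(\tB)$ that is a left or a right adjoint preserves strong transformations.
\end{thm}

To prove this we isolate two intrinsic properties that force a transformation to be strong. A morphism $i\colon H\to M$ in an \itcat{} is a \emph{sieve} if, for every $X$, composition with $i$ is fully faithful, and any morphism $X\to M$ that admits a 2-morphism to one in its image is again in its image. A \emph{cylinder} of $\lambda\colon H\to H'$ is an object $M$ with a universal triple $(i\colon H\to M,\ i'\colon H'\to M,\ i\Rightarrow i'\lambda)$. Right adjoints preserve sieves. Left adjoints preserve cylinders, as these are weighted colimits.

\begin{lemma}\label{lem:sieve}
A morphism $i\colon H\lto M$ of $\PP_J(\tB)$ is strong if it is a sieve, or if it is the first inclusion into a cylinder.
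\end{lemma}
\begin{proof}
Let $M_0(b)\subseteq M(b)$ consist of the objects $y$ that admit a morphism to some $i_b(x)$. The composites $u_!y\to u_!i_b(x)\to i_{b'}(u_!x)$ show that $M_0$ is a subfunctor. So $i$ factors as $\iota i_0$, where $\iota\colon M_0\to M$ is the inclusion. Equivalences are strong by (F4), so it suffices to show that $i_0$ is an equivalence. Since $\iota$ is a monomorphism, it is enough to find $\rho\colon M_0\lto H$ with $i\rho\simeq\iota$ and $\rho i_0\simeq\id$.

Suppose $i$ is a sieve. Then $Ti\colon TH\to TM$ is componentwise fully faithful. By Observation~\ref{obs:yoneda}, a morphism $y\to i_b(x)$ gives a 2-morphism $\hat y\to i\hat x$, so $\hat y$ factors through $i$. This says that $n\iota\colon M_0\to TM$ lands in the subfunctor $TH$. Composing with $t$ gives $\rho$ with $i\rho\simeq\iota$. As $i$ is a monomorphism, we also have $\rho i_0\simeq\id$.

Now suppose $(M,i,i')$ is a cylinder of $\lambda\colon H\lto H'$. The pushout $X^{\triangleright}=(X\times[1])\amalg_{X\times\{1\}}\{\infty\}$ defines an endofunctor of the \itcat{} $\Cat$, and hence of $\PP_J(\tB)$. For $Z\in\PP(\tB)$, the cone point $*\to Z^{\triangleright}$ is right adjoint to $Z^{\triangleright}\to *$. The constant transformation $\infty$ is therefore terminal in $\Nat^J(H,Z^{\triangleright})$. By the universal property of $M$, every $\phi\colon H\lto Z^{\triangleright}$ has a unique extension along $i$ whose restriction along $i'$ is $\infty$.

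Let $\tilde\rho\colon M\lto H^{\triangleright}$ be this extension of the inclusion of $H$, and let $m\colon M\lto *^{\triangleright}=[1]$ be this extension of the constant transformation $0$. The composites
\[ M\overset{\tilde\rho}{\lto}H^{\triangleright}\overset{i^{\triangleright}}{\lto}M^{\triangleright},\qquad M\overset{(\id,m)}{\lto}M\times[1]\to M^{\triangleright} \]
both restrict to $i$ on $H$ and to $\infty$ on $H'$, so they are equivalent. By the definition of $M_0$, on this subfunctor $\tilde\rho$ lands in $H$ and $m$ lands in $\{0\}$. Thus $\tilde\rho$ restricts to $\rho\colon M_0\lto H$ with $i\rho\simeq\iota$, and $\rho i_0\simeq\id$ by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $g\colon G\to G'$ be strong, with cylinder $(M,i,i')$ in $\PP(\tA)$. Then $M(a)$ is the cocartesian fibration over $[1]$ classified by $g_a$ \cite{GHN}, and $i_a$ is the inclusion of the fibre over $0$. We have $g\simeq pi$, where $p\colon M\to G'$ is left adjoint to $i'$. Any functor takes $p$ to a left adjoint, which is strong by (F4).

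In $\PP_I(\tA)$, the morphism $i$ is a sieve by Observation~\ref{obs:sub}. Moreover, $M$ is still a cylinder there, because $\PP(\tA)\to\PP_I(\tA)$ preserves weighted colimits. By Lemma~\ref{lem:sieve}, both right and left adjoints take $i$ to a strong transformation.
\end{proof}

\section{Kan extensions along marked functors}

This section contains the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. After introducing tight objects in \S\ref{sec:tight}, we treat the target $\Cat$ in \S\ref{sec:nec} and \S\ref{sec:suff}. We pass to other targets and variances in \S\ref{sec:targets}.

\subsection{Tight objects}\label{sec:tight}

\begin{defn}
Apply $Q_If^*$ to the 2-morphism $\delta_\eta$ of Observation~\ref{obs:yoneda}, for $\eta\colon h_b\lto Q_Jh_b$. This gives a 2-morphism $\tau_b$ between maps $V_b\to V'_b$, with target $\Delta_b$. An object $w\in V(b,a)$ is \emph{tight} if $\tau_b(w)$ is invertible. The tight objects form a subfunctor $W_b=W(b,-)$ of $V_b$.
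\end{defn}

\begin{lemma}\label{lem:tight}
The object $[u,\alpha]$ is tight if and only if $\alpha_!\psi_{a'}(\chi_u(x))$ is invertible for all $\chi\colon F\lto F'$ in $\PP_J(\tB)$, all $\psi\colon f^*F'\lto G$ in $\PP_I(\tA)$ and all $x\in F(b)$.
\end{lemma}
\begin{proof}
The morphism $\tau_b[u,\alpha]$ is the instance where $\chi$ and $\psi$ are the units $\eta$ and $x=\id_b$. In general we can write $\chi\hat x\simeq\bar\chi\eta$ and $\psi\circ f^*\bar\chi\simeq\bar\psi\eta$ with $\bar\chi$ and $\bar\psi$ strong. The morphism in question is then $\bar\psi_a(\tau_b[u,\alpha])$.
\end{proof}

\begin{observation}\label{obs:tight}
If $u\in\bJ$, then every $[u,\alpha]$ is tight. Taking $\psi=\id$, we see that $[u,\id]$ is tight only if $u\in\bJ$. For $j\in\bJ$ the functor $j^*$ preserves tight objects, since $\chi_{uj}(x)$ is the composite of the equivalence $u_!\chi_j(x)$ and $\chi_u(j_!x)$.
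\end{observation}

In applications it is convenient to work with a smaller class of objects that are visibly tight.

\begin{defn}
An \emph{admissible family} $U$ consists of full subcategories $U(b,a)\subseteq W(b,a)$ that are closed under equivalences, under all $\beta_!$, and under $j^*$ for $j\in J$, and that contain the objects $[\id_{fa},\id_a]$. For example, $W$ is admissible.

A morphism $m$ of $V(b,a)$ is a \emph{$U$-equivalence} if $\Map(w,m)$ is an equivalence for all $w\in U(b,a)$. It is \emph{$U$-cartesian} if every $\beta_!v^*m$ is a $U$-equivalence. A \emph{$U$-cartesian lift} of $u\colon b\to fa$ is a $U$-cartesian morphism $w\to[u,\id_a]$ with $w\in U(b,a)$. For $U=W$ we say simply \emph{cartesian}.
\end{defn}

\subsection{The criterion is necessary}\label{sec:nec}

In this subsection we assume that $f^*\colon\PP_J(\tB)\to\PP_I(\tA)$ has a right adjoint $R$, with counit $\epsilon$. By Theorem~\ref{thm:rigid} it restricts to a functor $\PP(\tA)\to\PP(\tB)$. Consequently the inclusion $n\colon RG\to TRG\simeq NG$ is natural in $G\in\PP(\tA)$.

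\begin{propn}\label{prop:nec}
Every $u\colon b\to fa$ has a cartesian lift. The functor $n_b$ identifies $RG(b)$ with the maps $V_b\to G$ that invert $W$-equivalences, and restriction gives an equivalence $RG(b)\simeq\Nat(W_b,G)$, natural in $G\in\PP(\tA)$.
\end{propn}
\begin{proof}
We have $\Nat(V_b,G)\simeq\Nat^J(h_b,RG)$. Call a map $V_b\to G$ \emph{good} if it corresponds to a strong transformation, that is, if it lies in the image of $n_b$. Call a 2-morphism \emph{null} if it corresponds to one that is invertible at $\id_b$. By Observation~\ref{obs:yoneda}, the good maps form a coreflective subcategory, and the coreflection inverts exactly the null 2-morphisms. Composition with a strong $g\colon G\to G'$ preserves both classes, since $Rg$ is strong. Precomposition with $v^*\colon V_b\to V_{b'}$ preserves good maps.

Let $\kappa_b\colon K_b\to\id$ be the coreflection of $\id_{V_b}$. For every $z\colon V_b\to G$, the 2-morphism $z\kappa_b$ is null with good source, so it is the coreflection of $z$. Hence $z$ is good if and only if $z\kappa_b$ is invertible, and a 2-morphism $\gamma$ is null if and only if $\gamma K_b$ is invertible. In particular, $K_b\kappa_b$ and $\kappa_bK_b$ are invertible. By the dual of \cite[Proposition 5.2.7.4]{HTT}, $K_b$ is a coreflection of each $V(b,a)$ onto the full subcategory $W'(b,a)$ where $\kappa_b$ is invertible. A 2-morphism is null if and only if it is invertible on $W'$.

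We claim that $W'=W$. Let $\chi\colon h_b\lto RV_b$ correspond to $\id_{V_b}$, so that $\delta_\chi$ corresponds to $\kappa_b$. The component of $\kappa_b$ at $[u,\alpha]$ is then $\alpha_!\epsilon_{a'}(\chi_u(\id_b))$. If $[u,\alpha]$ is tight, this is invertible by Lemma~\ref{lem:tight}.

Conversely, let $[u,\alpha]\in W'(b,a)$, and let $\chi,\psi,x$ be as in that lemma. Write $\psi\simeq\epsilon\circ f^*\psi'$ with $\psi'\colon F'\lto RG$. The 2-morphism $\psi'\delta_{\chi\hat x}$ of $\Nat^J(h_b,RG)$ is invertible at $\id_b$, so the corresponding 2-morphism of $\Nat(V_b,G)$ is null. Its component at $[u,\alpha]$, which is $\alpha_!\psi_{a'}(\chi_u(x))$, is therefore invertible. This proves the claim.

The $W$-equivalences are thus the morphisms inverted by $K_b$. Since $K_{b'}v^*$ is good, it inverts $\kappa_b$, and so the components of $v^*\kappa_b$ are $W$-equivalences. The functors $\beta_!$ commute with $\kappa$. Hence $\kappa_b[u,\id]$ is a cartesian lift of $u$.

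Finally, $K_b$ gives a right adjoint of the inclusion $W_b\to V_b$ in $\PP(\tA)$, with counit $\kappa_b$. Restriction to $W_b$ is therefore an equivalence on the maps that invert $\kappa_b$. These are both the good maps and the maps that invert all $W$-equivalences.
\end{proof}

\begin{observation}\label{obs:Delta}
For any $f$ we have $\Nat^J(h_b,NG)\simeq\Nat(Q_Jh_b,NG)\simeq\Nat(V'_b,G)$, naturally in $b$ and in $G\in\PP(\tA)$. Under this equivalence $S_{h_b}$ is restriction along $\Delta_b$. In other words, $\mu\simeq\Nat(\Delta,G)$ in $\PP(\tB)$.
\end{observation}

\begin{propn}\label{prop:Delta}
The map $\Delta$ has a right adjoint in $\Fun(\tB^{\op},\PP(\tA))$.
\end{propn}
\begin{proof}
By Theorem~\ref{thm:local}, the colocal objects of $\Nat(V'_b,G)\simeq\Nat^J(h_b,NG)$ are the transformations that land in $RG$. They are stable under precomposition with $v^*$ and, by the naturality of $n$, under composition with strong maps $G\to G'$.

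Choose a colocal $\sigma_b\colon V'_b\to V_b$ with $\id\simeq\sigma_b\Delta_b$. This is a left Kan extension of the identity along $\Delta_b$ in $\PP(\tA)$, and it is preserved by composition with every morphism. Hence $\Delta_b\dashv\sigma_b$, with invertible unit. For $v\colon b'\to b$, the mate $v^*\sigma_b\to\sigma_{b'}v^*$ goes between colocal objects. It becomes invertible after restriction along $\Delta_b$, because the units are invertible. It is therefore invertible, and (F4) applies.
\end{proof}

\subsection{The criterion is sufficient}\label{sec:suff}

\begin{propn}\label{prop:suff}
Let $U$ be an admissible family such that every $u\colon b\to fa$ has a $U$-cartesian lift. Then $f^*\colon\PP_J(\tB)\to\PP_I(\tA)$ has a right adjoint, and $U=W$.
\end{propn}
\begin{proof}
Since $[u,\alpha]=\alpha_![u,\id]$, every object of $V(b,a)$ receives a $U$-cartesian morphism from an object of $U(b,a)$. So $U(b,a)$ is coreflective, with $U$-cartesian counits. By two-out-of-three, the functors $\beta_!$ and $v^*$ preserve all $U$-equivalences. By (F4), the inclusion $U_b\to V_b$ then has a right adjoint in $\PP(\tA)$.

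Fix $G$, and let $H(b)\subseteq NG(b)\simeq\Nat(V_b,G)$ consist of the maps that invert $U$-equivalences. This is a subfunctor, since $v^*$ preserves $U$-equivalences. The inclusion of $H(b)$ has a right adjoint $r_b$, given by precomposition with the coreflection of $V_b$. It inverts exactly the 2-morphisms that are invertible on $U_b$. By (F4), the $r_b$ form a lax right adjoint $r$ of $H\to NG$. For $j\in J$, the functor $NG(j)$ preserves the morphisms inverted by $r$, because $j^*$ preserves $U$. So the mate at $j$ is invertible, and $r$ is $J$-lax.

We show that $S$ restricts to an equivalence on $\Nat^J(F,H)$. The functor $e_a$ is evaluation at $[\id,\id]\in U(fa,a)$, so $S$ inverts the counit $r\chi\to\chi$ for every $\chi\colon F\lto NG$. As $S$ is essentially surjective, so is its restriction.

Next, let $\theta\colon\chi\to\chi^{\st}$ be as in Proposition~\ref{prop:reflect}. For $x\in F(b)$ and $[u,\alpha]\in U(b,a)$, apply $\alpha_!e_{a'}$ to the commutative square
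\[
\begin{tikzcd}
u_!\chi_b(x)\ar[r,"\chi_u"]\ar[d,"u_!\theta"'] & \chi_{fa'}(u_!x)\ar[d,"\theta"]\\
u_!\chi^{\st}_b(x)\ar[r,"\sim"] & \chi^{\st}_{fa'}(u_!x).
\end{tikzcd}
\]
The top arrow becomes invertible by Lemma~\ref{lem:tight}, and the right one does because $S\theta$ is invertible. Hence so does the left one, which becomes the component of $\theta_b(x)$ at $[u,\alpha]$. Thus $r\theta$ is invertible. For $\phi\in\Nat^J(F,H)$ we conclude that
\[ \Map(\phi,\chi)\simeq\Map(\phi,\chi^{\st})\simeq\Map(S\phi,S\chi^{\st})\simeq\Map(S\phi,S\chi), \]
which gives full faithfulness. So $H$ is a right Kan extension of $G$, and its inclusion in $NG$ is the map $n$.

By Proposition~\ref{prop:nec}, a map $V_b\to G$ now inverts $U$-equivalences if and only if it inverts $W$-equivalences. Applying this to $K_b$ shows that $U$-equivalences are $W$-equivalences. The $U$-coreflection of a tight object is then a $W$-equivalence between tight objects, and so is invertible. Hence $U=W$.
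\end{proof}

\subsection{General targets and left adjoints}\label{sec:targets}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $\CatT$ is complete, (1) implies (3) by (F3). The full inclusion $\Cat\subseteq\CatT$ has the right adjoint $(-)^{\leq1}$. By (F1), composing a $\CatT$-valued right Kan extension of $G\in\PP(\tA)$ with this gives a $\Cat$-valued one. So (3) implies (2).

Condition (2) implies (4) and (5) by Propositions~\ref{prop:Delta} and~\ref{prop:nec}, and (5) implies (2) by Proposition~\ref{prop:suff}. If $\Delta\dashv\sigma$, then $\Nat(\sigma,G)$ is left adjoint to $\Nat(\Delta,G)\simeq\mu$ in $\PP(\tB)$ for every $G$. Thus (4) implies (2) by Theorem~\ref{thm:local}.

It remains to deduce from (2) the final assertion, which includes (1). The adjunction $f^*\dashv R$ induces one between $\Fun(\tC^{\op},\PP_J(\tB))$ and $\Fun(\tC^{\op},\PP_I(\tA))$. Both adjoints preserve strong transformations, so by (F2) this restricts to an adjunction
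\[ \Fun(\tB,\PP(\tC^{\op}))^{J\dlax}\rightleftarrows\Fun(\tA,\PP(\tC^{\op}))^{I\dlax}. \]
Let $y$ be the Yoneda embedding of $\tC$. By Proposition~\ref{prop:nec}, the right adjoint takes $yG$ to a functor whose value at $b$ is the presheaf
\[ x\mapsto\Nat(W_b,\tC(x,G)). \]
If the weighted limits exist, these presheaves are representable, so the functor has the form $yH$. By (F1), $H$ is a right Kan extension of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The symmetries of the Gray tensor product \cite[\S2.2]{AGH} give
\begin{align*}
\Fun(\tB^{\coop},\tC^{\coop})^{J\dlax}&\simeq(\Fun(\tB,\tC)^{J\dlax})^{\coop},\\
\Fun(\tB^{\co},\tC^{\co})^{J\dlax}&\simeq(\Fun(\tB,\tC)^{J\text{-}\mathrm{oplax}})^{\co}.
\end{align*}
Since $\Cat^{\co}\simeq\Cat$, the second equivalence reduces the oplax statements to the lax ones. The first shows that left adjoints exist for all cocomplete $\tC$ if and only if $f^{\coop}$ satisfies Theorem~\ref{thm:A}(1). This implies the statement for fibrations by (F3). That in turn implies the statement for $\Cat$, using the left adjoint of $\Cat\subseteq\CatT$.

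Finally, suppose $f^*$ has a left adjoint $L$ for $\Cat$. By Theorem~\ref{thm:rigid} it restricts to $L\colon\PP(\tA)\to\PP(\tB)$. This restriction is cocontinuous, since the inclusions into $\PP_I(\tA)$ and $\PP_J(\tB)$ are cocontinuous and conservative. As $\PP(\tA)$ is the free cocompletion of $\tA^{\op}$ \cite[\S5.8]{AHM}, we get
\[ (LG)(b)\simeq\colim^{X_b}_{\tA}G,\qquad X_b(a)=L(\tA(a,-))(b). \]
As in the previous proof, $L$ induces a left adjoint of $f^*$ for the target $\PP(\tC^{\op})$. Its value on $yG$ is $b\mapsto\colim^{X_b}yG$.

Let $\tD\subseteq\PP(\tC^{\op})$ be the full sub-\itcat{} of presheaves that admit a reflection into $\tC$, so that $y\colon\tC\to\tD$ has a left adjoint $\ell$. If $\tC$ is cocomplete, then $\colim^{X_b}yG$ lies in $\tD$, with reflection $\colim^{X_b}G$. By (F1) we obtain, naturally in $H$,
\[ \Nat^J(\ell L(yG),H)\simeq\Nat^J(L(yG),yH)\simeq\Nat^I(yG,yf^*H)\simeq\Nat^I(G,f^*H).\qedhere \]
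\end{proof}

\section{Explicit forms of the criterion}\label{sec:explicit}

We call $f$ a \emph{Kan functor} if it satisfies the conditions of Theorem~\ref{thm:A}. In \S\ref{sec:min} we reduce the criterion to a cofinality condition when $I$ is minimal. In \S\ref{sec:one} we specialize to $\infty$-categories and prove Corollary~\ref{cor:C}.

\subsection{Minimally marked sources}\label{sec:min}

Let $I$ be minimal. For $\tD\to\tA$ with the minimal marking, $\FF(\tD)(a)$ is obtained by inverting only 2-morphisms. For $d_i$ over $a_i$, its mapping spaces are therefore the classifying spaces
\begin{equation}\label{eq:maps}
\Map((d_0,\alpha_0),(d_1,\alpha_1))\simeq\bigl\|\tD(d_0,d_1)\times_{\tA(a_0,a)}\tA(a_0,a)_{\alpha_0/}\bigr\|,
\end{equation}
where $\tD(d_0,d_1)$ maps to $\tA(a_0,a)$ by composition with $\alpha_1$. We have $V_b\simeq\FF(\tX_b)$, where $\tX_b\to\tA$ is the fibration for $f^*h_b$. The objects of $\tX_b$ are the morphisms $u\colon b\to fa$, and
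\[ \tX_b(u_0,u_1)\simeq\tA(a_0,a_1)\times_{\tB(b,fa_1)}\tB(b,fa_1)_{/u_1}. \]
A morphism $m\colon u'\to u$ in $\tX_b$ over $c\colon a'\to a$ gives $[m]\colon[u',c]\to[u,\id]$. Since $\tX_b(u',u)\to\tA(a',a)$ is a right fibration, \eqref{eq:maps} shows that every morphism $[u',c]\to[u,\id]$ arises in this way.

Below, \emph{cofinal} is meant in the sense of \cite[\S4.1]{HTT}. For a marking $J_0$ of $\tB$, let $\tX_b^{J_0}\subseteq\tX_b$ be the full sub-\itcat{} on the morphisms in $J_0$.

\begin{propn}\label{prop:min}
Let $J\subseteq J_0\subseteq\bJ$ be a marking, and let $U$ be the admissible family generated under equivalence by the $[j,\alpha]$ with $j\in J_0$. Then $[m]$ is $U$-cartesian if and only if
\[ m_*\colon\tX_{b'}(j_0,u'v)\to\tX_{b'}(j_0,uv) \]
is cofinal for all $v\colon b'\to b$ and all $j_0\colon b'\to fa_0$ in $J_0$. If every $u$ receives such an $m$ with $u'\in J_0$, then $f$ is a Kan functor, and $(f_*G)(b)$ is the lax limit of $G$ over $\tX_b^{J_0}$.
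\end{propn}
\begin{proof}
By \eqref{eq:maps}, $\Map([j_0,\alpha_0],\beta_!v^*[m])$ is the map of classifying spaces induced by a pullback of $m_*$ along a left fibration. If $m_*$ is cofinal, then so is this pullback, and it induces an equivalence.

Conversely, factor $m_*$ as a cofinal functor followed by a right fibration $Z\to\tX_{b'}(j_0,uv)$. The case $\beta=\id$ says that this map of right fibrations over $\tA(a_0,a)$ is an equivalence on the fibre at each $\alpha_0$. It is thus an equivalence, and $m_*$ is cofinal.

The last claim follows from Proposition~\ref{prop:suff} and (F5), since $U_b\simeq\FF(\tX_b^{J_0})$ by \eqref{eq:maps}.
\end{proof}

Write $\tA_v(a_0,a)$ for the fibre of $\tA(a_0,a)\to\tB(fa_0,fa)$ at $v$.

\begin{cor}\label{cor:fib}
Let $I$ and $J$ both be minimal.
\begin{enumerate}
\item If $f$ is a $(1,0)$-fibration, then it is a Kan functor, and $(f_*G)(b)$ is the lax limit of $G$ over the fibre $\tA_b$.
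\item If $\tB$ is an $\infty$-category, then $f$ is a Kan functor if and only if every $u\colon b\to fa$ has a lift $c\colon a'\to a$ such that
\[ c\circ(-)\colon\tA_v(a_0,a')\to\tA_{uv}(a_0,a) \]
is cofinal for all $a_0$ and all $v\colon fa_0\to b$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $J_0=J$. For $v\colon fa_0\to fa$, consider the inclusion $\tA_v(a_0,a)\to\tX_{fa_0}(\id,v)$. In case (2) it is an equivalence. In case (1) it is a right adjoint, and so cofinal, because $f$ is a cocartesian fibration on mapping $\infty$-categories.

By cancellation for cofinal functors, a lift $c$ as in (2) satisfies the condition of Proposition~\ref{prop:min} in either case. In case (1), cartesian morphisms are such lifts. Moreover, $\tA_b\to\tX_b^{J}$ is essentially surjective and cofinal on mapping $\infty$-categories, so $\FF(\tA_b)\simeq\FF(\tX_b^J)$ by \eqref{eq:maps}.

For necessity in (2), it suffices to see that $W=U$. The diagonal of $\tB$ defines a lax transformation $\chi$ from $*$ to the constant functor with value $\tB$, and $\chi_u=u$. Lemma~\ref{lem:tight} with $\psi=\id$ shows that $u$ is invertible whenever $[u,\alpha]$ is tight.
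\end{proof}

\begin{example}\label{ex:tight}
Let $\tB$ be the 2-category with objects $b=[0]$ and $a=[1]$ generated by $u\colon b\to a$, which picks out $0$, and its right adjoint $g$. Thus $gu=\id$ and $\tB(a,a)=\{o<1\}$, where $o=ug$ and $1=\id_a$. Let $\tA$ be the full sub-2-category on $a$, and take minimal markings. By \eqref{eq:maps},
\[ V(b,a)=\{[u,o]<[u,1]\},\qquad V(a,a)=\{[1,o]\simeq[o,o]<[o,1]<[1,1]\}. \]

For any lax $\chi$, the 2-morphism $\chi_g$ is invertible, with inverse the mate of $\chi_u$. Hence $\chi_u(x)$ is equivalent to $\chi_o(u_!x)$. Since $[o,o]\simeq[1,o]$ is tight, Lemma~\ref{lem:tight} shows that $[u,o]$ is tight. So $[u,o]$, $[1,o]$ and $[1,1]$ generate an admissible family $U$.

The morphisms $[u,o]\to[u,1]$ and $[1,o]\to[o,1]$ are $U$-equivalences. They are inverted by $o_!$, and each $v^*$ takes them to one of the two. They are therefore $U$-cartesian lifts of $u$ and $o$, while the identity lifts $1$. So $f$ is a Kan functor and $W=U$.

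In particular $u\notin\bJ$, and $\tX_b^{\bJ}$ is empty. Yet $W_b\simeq *$, so $(f_*G)(b)$ is the conical limit of $G$, which is in general not terminal.
\end{example}

\subsection{The case of $\infty$-categories}\label{sec:one}

From now on $\tA$ and $\tB$ are $\infty$-categories.

\begin{observation}\label{obs:zigzag}
For $u\colon b\to b'$, let $\mathrm{Fact}(u)$ be the $\infty$-category of factorizations of $u$. It has an initial and a terminal object, and these remain so in any localization. By the universal property of $Q_Jh_b$ and (F5), $u\in\bJ$ if and only if the morphism between them becomes invertible in $\mathrm{Fact}(u)[J^{-1}]$. Equivalently, there is a zigzag from the initial to the terminal object whose forward arrows lie in $J$. In particular, $\tB$ and $\tB^{\op}$ give the same saturation.
\end{observation}

\begin{defn}
Let $J_0$ be a marking of $\tB$. A morphism $c\colon a'\to a$ is \emph{$J_0$-cartesian} if, for every $j\colon b\to fa_0$ in $J_0$, the map
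\[ \tA(a_0,a')\to\tA(a_0,a)\times_{\tB(b,fa)}\tB(b,fa'),\qquad\gamma\mapsto(c\gamma,f(\gamma)j), \]
is an equivalence. A \emph{$J_0$-factorization} of $u\colon b\to fa$ is an equivalence $u\simeq f(c)j$ with $j\in J_0$ and $c$ $J_0$-cartesian.
\end{defn}

\begin{propn}\label{prop:factor}
If $I$ is minimal, then $f$ is a Kan functor if and only if every $u\colon b\to fa$ has a $\bJ$-factorization.
\end{propn}
\begin{proof}
A cofinal functor of $\infty$-groupoids is an equivalence. So sufficiency follows from Proposition~\ref{prop:min} with $J_0=\bJ$. That proposition also shows that $c$ is $\bJ$-cartesian if the canonical morphism $[\id,c]\to[fc,\id]$ is cartesian.

For necessity, note that the functors $\beta_!$ and $v^*$ are now conservative. Let $[j,c]\to[u,\id]$ be a cartesian lift, so that $u\simeq f(c)j$. If $w\to[j,\id]$ is a cartesian lift of $j$, its image under $c_!$ is a $W$-equivalence between tight objects, and so is invertible. Hence $[j,\id]$ is tight, that is, $j\in\bJ$.

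Next, factor $[\id,c]\to[fc,\id]$ as $m\colon[\id,c]\to w'$ followed by a cartesian lift of $fc$. Applying $j^*$ gives a factorization $[j,c]\to j^*w'\to[u,\id]$ of our lift of $u$. So $j^*m$ is a $W$-equivalence, and its source and target are tight by Observation~\ref{obs:tight}. Thus $m$ is invertible, and $c$ is $\bJ$-cartesian.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
By Theorem~\ref{thm:B} and Observation~\ref{obs:zigzag}, it suffices to consider right adjoints. Part (1) is Corollary~\ref{cor:fib}(2).

For (2), apply Proposition~\ref{prop:factor} to the identity of $\tB$. The condition is that every morphism factors as $cj$, with $j\in\bJ$ and $c$ right orthogonal to $\bJ$. This holds if $\bJ$ is the left class of a factorization system. Conversely, suppose it holds, and that $u\simeq cj$ is left orthogonal to $\bJ^{\perp}$. By cancellation $c$ is left orthogonal to itself, hence invertible, so $u\in\bJ$. Thus $(\bJ,\bJ^{\perp})$ is a factorization system.

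In (3), sufficiency is Theorem~\ref{thm:AHM}. For necessity, consider $\{b'\}\to\tB$. Here $V(b,*)$ is the $\infty$-groupoid $\tB(b,b')$, and its tight objects are the morphisms in $\bJ$. A morphism with a cartesian lift is therefore in $\bJ$.
\end{proof}

We end with a formula that allows both markings to be non-trivial. For $J_0$ maximal it is the formula of \cite{AHM}. For $J_0$ minimal it computes Kan extensions along marked cartesian fibrations fibrewise.

\begin{cor}
Let $J_0\subseteq J$ be a marking such that every $u\colon b\to fa$ has a $J_0$-factorization $f(c)j$. Suppose that $c\in I$ whenever $u\in J$, and that the resulting right adjoints of the inclusions $\tX_b^{J_0}\subseteq\tX_b$ preserve the morphisms over $I$. Then $f$ is a Kan functor, and $(f_*G)(b)$ is the $I$-lax limit of $G$ over $\tX_b^{J_0}$.
\end{cor}
\begin{proof}
The subcategory $\tX_b^{J_0}\times_{\tA}\tA_{/a}\subseteq\tX_b\times_{\tA}\tA_{/a}$ is coreflective via $[u,\alpha]\mapsto[j,\alpha c]$. By Proposition~\ref{prop:min} for the marking $J_0$, the functors $\beta_!v^*$ take the counits to morphisms inverted by the coreflection. Both adjoints preserve the morphisms over $I$, so the adjunction descends to the localizations. It exhibits $U(b,a)=\FF(\tX_b^{J_0},I)(a)$ as a coreflective subcategory of $V(b,a)$, and the images of the counits give $U$-cartesian lifts.

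The objects of $U$ are tight since $J_0\subseteq J$. For $j'\in J$ and $j_0\in J_0$, factor $j_0j'\simeq f(c)j$. Then $c\in I$, so $j'^*[j_0,\alpha]\simeq[j,\alpha c]$ lies in $U$. Hence $U$ is admissible, and we conclude by Proposition~\ref{prop:suff} and (F5).
\end{proof}

\begin{thebibliography}{AFMR17}

\bibitem[Abe23]{Ab} F.~Abell\'an, \emph{Comparing lax functors of $(\infty,2)$-categories}, arXiv:2311.12746.

\bibitem[AGH25]{AGH} F.~Abell\'an, A.~Gagna and R.~Haugseng, \emph{Straightening for lax transformations and adjunctions of $(\infty,2)$-categories}, Selecta Math. (N.S.) 31 (2025), Paper No.~85; arXiv:2404.03971.

\bibitem[AHM26]{AHM} F.~Abell\'an, R.~Haugseng and L.~Martini, \emph{Free fibrations, lax colimits and Kan extensions for $(\infty,2)$-categories}, arXiv:2602.07604.

\bibitem[AFMR17]{AFMR} D.~Ayala, J.~Francis, A.~Mazel-Gee and N.~Rozenblyum, \emph{Factorization homology of enriched $\infty$-categories}, arXiv:1710.06414.

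\bibitem[BHS22]{BHS} S.~Barkan, R.~Haugseng and J.~Steinebrunner, \emph{Envelopes for algebraic patterns}, arXiv:2208.07183.

\bibitem[BKP89]{BKP} R.~Blackwell, G.~M.~Kelly and A.~J.~Power, \emph{Two-dimensional monad theory}, J. Pure Appl. Algebra 59 (1989), 1--41.

\bibitem[Bou14]{Bourke} J.~Bourke, \emph{Two-dimensional monadicity}, Adv. Math. 252 (2014), 708--747.

\bibitem[GHN17]{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017), 1225--1266.

\bibitem[Koc95]{Kock} A.~Kock, \emph{Monads for which structures are adjoint to units}, J. Pure Appl. Algebra 104 (1995), 41--59.

\bibitem[KP26]{KP} N.~Konovalov and A.~Prikhodko, \emph{Local coefficients for genuine equivariant cohomology I}, arXiv:2609.23749.

\bibitem[LS12]{LS} S.~Lack and M.~Shulman, \emph{Enhanced 2-categories and limits for lax morphisms}, Adv. Math. 229 (2012), 294--356.

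\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[\v{S}t\v{e}24]{Stepan} M.~\v{S}t\v{e}p\'an, \emph{Colax adjunctions and lax-idempotent pseudomonads}, arXiv:2405.00488.

\bibitem[Str74]{Street} R.~Street, \emph{Fibrations and Yoneda's lemma in a 2-category}, in: Category Seminar (Sydney 1972/73), Lecture Notes in Math. 420, Springer, 1974, 104--133.

\end{thebibliography}
\end{document}
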